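\documentclass[12pt,a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{comparison}{Comparison Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Cone}{\mathrm{cone}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\kh}{\mathcal H}
\newcommand{\ko}{\mathcal O}
\newcommand{\kr}{\mathcal R}
\newcommand{\bib}[4]{\bibitem{#1} #2: \emph{#3}, #4.}

\begin{document}

\begin{center}
\textbf{\Large Postnikov-Stability via a General Matrix}

\bigskip

Claude. Autonomous unpublished manuscript
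\end{center}

\begin{quote}{\small\scshape Abstract}
We give a short proof of the Comparison Theorem of Hein and Ploog, which
expresses slope and Gieseker semistability as Postnikov-stability.
One argument covers both notions, on any projective scheme and in any
characteristic. The test objects are some line bundles and the cokernel
of a general matrix of forms.\\
{\bf MSC 2020:} 14F08, 14D20, 14J60
\end{quote}

\subsection*{Introduction}

Let $X$ be a polarized projective variety over an algebraically closed field
$k$. Hein and Ploog \cite{HP} showed that finitely many test objects suffice
to recognize, inside $\Db(X)$, the semistable sheaves with a given Hilbert
polynomial. Their proof handles the sheaf property and purity by two
inductions over hyperplane sections. It then treats slope semistability by
Langer's restriction theorem and the theorems of Faltings \cite{Faltings} and
Popa on curves. Gieseker semistability is treated by a theorem of
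\'Alvarez-C\'onsul and King \cite{ACK}, which in turn rests on the
Le~Potier--Simpson estimates and on semi-invariants of quivers.

Our purpose is to replace all this by two elementary lemmas. The first is a
dimension count. It shows that a general matrix detects whether all spaces of
sections of a sheaf grow by more than a factor $\lambda$ under multiplication
with forms, or some space grows by less. The second says that an eventual
lower bound for Hilbert functions holds from a uniform degree on. It yields a
$\lambda$ which lies strictly between the growth for semistable sheaves and
the growth for the others. Because there is room on both sides of $\lambda$,
no borderline case has to be analysed, and purity comes for free. The two
notions of semistability differ only in the choice of a function $\theta$.
The one deep result we quote is the boundedness of semistable sheaves, which
is the starting point of \cite{HP} as well.

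Several ideas are borrowed. Testing semistability by $\Hom(F,E)=0$ for a
single bundle $F$ is due to Hein \cite{Hein} in the case of curves.
Studying a sheaf through the multiplication map between two twists goes back
to Simpson \cite{Simpson} and \cite{ACK}, and for Gieseker semistability our
inequality \eqref{sections} is the usual bound on sections, see
\cite[\S4.4]{HL}. Dimension counts like Lemma \ref{matrix} were used by
Schofield \cite{Schofield} and Belmans et al.\ \cite{Belmans} for quivers, and
by Esteves \cite{Esteves} for curves. Lemma \ref{hilbert} is a consequence of
Maclagan's theorem on monomial ideals \cite{Maclagan}, whose relevance for
Hilbert functions is explained by Aschenbrenner and Pong \cite{AP}. A sheaf
condition with one additional large twist, as in Proposition \ref{sheaf},
appears for curves in \cite{HP2}.

\minisec{On notation:}
Sheaves are coherent, and $\kh^i(E)$ is the $i$-th cohomology sheaf of
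$E\in\Db(X)$. We write $\hom^i(A,B)=\dim\Hom(A,B[i])$ and
$h^i(E)=\hom^i(\ko_X,E)$. The Hilbert polynomial of $E$ is $p_E$. Exponents
on modules and sheaves denote direct sums. Finally, $S=k[x_0,\dots,x_n]$ is
the coordinate ring of $\IP^n$, and $S_t$ is the space of forms of degree $t$.


\subsection*{P-stability}

We recall the notion introduced in \cite{HP}. A \emph{P-datum}
$(C_\bullet,N)$ consists of objects $C_j\in\Db(X)$, indexed by a finite
interval of integers, and of integers $N^i_j\geq0$, almost all zero.

\begin{definition}
An object $E\in\Db(X)$ is \emph{P-stable} for $(C_\bullet,N)$ if
\begin{enumerate}
\item[(i)] $\hom^i(C_j,E)=N^i_j$ for all $i$ and $j$, and
\item[(ii)] the $C_j$ with $j\geq0$ can be made into a complex which has a
      convolution $K$ with $\Hom^*(E,K)=0$.
\end{enumerate}
\end{definition}

The conditions coming from the $C_j$ with $j<0$ are called \emph{passive}.
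We will show that passive conditions are enough. So we take $C_0=0$ and no
objects of positive index. Then (ii) holds with $K=0$, and P-stability means
just (i). For curves, a P-datum of this kind was given in \cite{HP2}.

Next, fix a very ample line bundle $\ko_X(1)$ and a polynomial $p$ of degree
$d\geq1$ with positive leading coefficient. For a sheaf $G$ of dimension at
most $d$, let $\rho(G)$ be the coefficient of $t^d$ in $p_G$ divided by that
in $p$. Since multiplicities are integers, $\rho$ takes only finitely many
values in $[0,1]$. A sheaf $E$ with $p_E=p$ is \emph{Gieseker semistable} if
it is pure and every subsheaf $G$ has $p_G(t)\leq\rho(G)p(t)$ for $t\gg0$.
It is \emph{$\mu$-semistable} if it is pure and the coefficient of $t^{d-1}$
in $p_G-\rho(G)p$ is nonpositive for every subsheaf $G$. If $X$ is a normal
variety of dimension $d$, this is the usual slope semistability of torsion
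free sheaves. Sheaves of dimension $\leq0$ are semistable in both senses.

\begin{comparison}
Let $X$ be a projective scheme over $k$ with a very ample line bundle
$\ko_X(1)$, and fix a polynomial $p$. Let ``semistable'' stand either for
$\mu$-semistable or for Gieseker semistable. Then there is a P-datum
$(C_\bullet,N)$, made of vector bundles, such that for every $E\in\Db(X)$ the
following are equivalent:
\begin{enumerate}
\item[(i)]  $E$ is a semistable sheaf with Hilbert polynomial $p$.
\item[(ii)] $E$ is P-stable for $(C_\bullet,N)$.
\item[(iii)] $\hom^i(C_j,E)=N^i_j$ for all $i$ and $j$.
\end{enumerate}
\end{comparison}

For smooth $X$, the equivalence of (i) and (ii) is the main theorem of
\cite{HP}. Its versions for singular varieties
\cite[Theorems 10 and 11]{HP} follow too, with the objects of nonnegative
index taken to be zero.


\section{Proof of the Comparison Theorem}

There are five steps: \\
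1. Injectivity of a general matrix. \\
2. Uniform lower bounds for Hilbert functions. \\
3. Line bundles which test for being a sheaf. \\
4. Semistability in terms of growth of sections. \\
5. Construction of the P-datum.

\medskip\noindent
We use the following standard facts about sheaves on $\IP^n$.
\begin{enumerate}
\item[(R)] If $E$ is $m$-regular, i.e.\ $H^i(E(m-i))=0$ for $i>0$, then for
      all $t\geq m$ the sheaf $E$ is $t$-regular, and $E(t)$ is globally
      generated and has no higher cohomology. The $S$-module
      $\bigoplus_{t\geq m}H^0(E(t))$ is generated by $H^0(E(m))$
      \cite[Lemma 1.7.2]{HL}.
\item[(B1)] A set of sheaves is bounded if and only if its members have
      finitely many Hilbert polynomials and are $m$-regular for a common $m$
      \cite[Lemma 1.7.6]{HL}. The kernels and cokernels of all morphisms
      between members of two bounded sets form a bounded set
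      \cite[Proposition 1.2]{Grothendieck}.
\item[(B2)] Consider the quotients $Q$ of pure dimension $d$ of the members of
      a bounded set of $d$-dimensional sheaves. Those for which the
      coefficient of $t^{d-1}$ in $p_Q/\rho(Q)$ is at most a given constant
      form a bounded set (Grothendieck's lemma, \cite[Lemma 1.7.9]{HL}).
\item[(B3)] The $\mu$-semistable sheaves with Hilbert polynomial $p$ form a
      bounded set, and hence so do the Gieseker semistable ones
      (\cite[Theorem 4.4]{Langer}; in characteristic zero,
      \cite[Theorem 1.1]{Simpson}).
\end{enumerate}


\subsection{General matrices}

Let $T$, $V$, $W$ be vector spaces of finite dimension and $\lambda$, $s$
positive integers. Let $\Phi$ be the space of $s\times\lambda s$ matrices with
entries in $T$. A linear map $b:T\otimes V\to W$ turns $\varphi\in\Phi$ into a
linear map
\[ \varphi_b:V^{\lambda s}\to W^s, \qquad
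   (v_j)_j\mapsto\Big(\sum\nolimits_j b(\varphi_{ij}\otimes v_j)\Big)_i . \]
For a subspace $U\subset V$ we put $TU:=b(T\otimes U)$.

\begin{lemma}\label{matrix}
If $s\gg0$ and $\varphi\in\Phi$ is general, then the following holds for all
$b$ simultaneously.
\begin{enumerate}
\item[(a)] If $\dim TU>\lambda\dim U$ for all $U\neq0$, then $\varphi_b$ is
      injective.
\item[(b)] If $\dim TU<\lambda\dim U$ for some $U$, then $\varphi_b$ is not
      injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) is true for every $\varphi$, because $\varphi_b$ maps $U^{\lambda s}$
into the smaller space $(TU)^s$.

For (a), take $s>c:=\dim\Hom(T\otimes V,W)+(\dim V)^2$. Given
$1\leq u\leq\dim V$, let $Y_u$ be the variety of triples $(b,U,v)$ such that
$U\in\Gr(u,V)$, the components of $v\in U^{\lambda s}$ span $U$, and
$\dim TU>\lambda u$. It is open in a vector bundle of rank $\lambda su$ over
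$\Hom(T\otimes V,W)\times\Gr(u,V)$, so $\dim Y_u\leq c+\lambda su$.
For a fixed triple, the linear map $\varphi\mapsto\varphi_b(v)$ has image
$(TU)^s$. Thus $\varphi_b(v)=0$ imposes at least $s(\lambda u+1)$ linear
conditions on $\varphi$, and
\[ \dim\{(b,U,v,\varphi)\in Y_u\times\Phi \mid \varphi_b(v)=0\}
   \leq \dim\Phi+c-s<\dim\Phi . \]
A general $\varphi$ lies outside the images of these finitely many incidence
varieties. If $b$ is as in (a), every $v\neq0$ gives a point of some $Y_u$,
so $\varphi_b(v)\neq0$.
\end{proof}


\subsection{Hilbert functions}

Maclagan's theorem \cite[Theorem 1.1]{Maclagan} states that among infinitely
many monomial ideals of $S$, there are two of which one contains the other.

\begin{lemma}\label{hilbert}
For every integer $a\geq0$ and every function $f:\IZ_{>0}\to\IR$ there is a
$t_0$ with the following property. If a graded quotient $Q$ of $S^a$ satisfies
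$\dim Q_t\geq f(t)$ for all $t\gg0$, then it does so for all $t\geq t_0$.
\end{lemma}

\begin{proof}
Write $Q=S^a/M$. Replacing $M$ by its initial submodule for a monomial order
preserves the Hilbert function \cite[Theorem 15.26]{Eisenbud}. So we need only
consider direct sums $M$ of $a$ monomial ideals.

By Ramsey's theorem, a sequence of monomial ideals has an infinite subsequence
which is weakly decreasing, strictly increasing or pairwise incomparable.
The second case is impossible as $S$ is noetherian, and the third by
Maclagan's theorem. Applying this $a$ times, we see that any sequence of
modules $M$ as above has a weakly decreasing subsequence.

If there is no $t_0$, we find such modules $M_i$, each satisfying the
hypothesis, and degrees $t_i\to\infty$ with $\dim(S^a/M_i)_{t_i}<f(t_i)$. We
may assume $M_1\supset M_2\supset\cdots$. Then $\dim(S^a/M_1)_{t_i}<f(t_i)$
for all $i$, contrary to the hypothesis on $M_1$.
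\end{proof}

As dimensions are integers, the lemma also holds with $\dim Q_t>f(t)$ in place
of $\dim Q_t\geq f(t)$.


\subsection{Sheaf conditions}

Assume $\deg p\leq n$, and let $\kr$ be the set of $0$-regular sheaves on
$\IP^n$ with Hilbert polynomial $p$. It is bounded by (B1).

\begin{proposition}\label{sheaf}
There is an integer $w>0$ such that every $E\in\Db(\IP^n)$ with
\begin{equation}\label{linebundles}
 h^0(E(j))=p(j), \quad h^i(E(j))=0 \text{ for } i\neq0
 \qquad (j=-n,\dots,0 \text{ and } j=w)
\end{equation}
is isomorphic to a sheaf in $\kr$.
\end{proposition}

\begin{proof}
Suppose that $E$ satisfies the conditions for $-n\leq j\leq0$. Beilinson's
resolution of the diagonal \cite{Beilinson} has the terms
$\ko(j)\boxtimes\Omega^{-j}(-j)$ in the degrees $-n\leq j\leq0$. It gives a
spectral sequence with first page
\[ H^i(E(j))\otimes\Omega^{-j}(-j)\ \Rightarrow\ \kh^{i+j}(E). \]
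Only the row $i=0$ is nonzero. Hence the $\kh^j(E)$ are the cohomology sheaves
of a complex whose terms $\Omega^{-j}(-j)^{p(j)}$ do not depend on $E$. By
(B1), there is a $w>0$, independent of $E$, such that all $\kh^j(E)$ are
$w$-regular.

By (R), the sheaves $\kh^j(E)(w)$ have no higher cohomology, so that
$H^j(E(w))=H^0(\kh^j(E)(w))$. They are also globally generated. Thus the
condition at $w$ forces $\kh^j(E)=0$ for $j\neq0$. The sheaf $E$ is $0$-regular
by \eqref{linebundles}, and $p_E=p$ since these polynomials agree at $n+1$
points.
\end{proof}


\subsection{Semistability and growth of sections}

Now let $1\leq d\leq n$. For $t>0$ we define
\[ \theta(t):=\begin{cases}
   p(t)             & \text{for Gieseker semistability,}\\
   p(t)+t^{d-3/2}   & \text{for $\mu$-semistability.}
   \end{cases} \]
In either case, a sheaf $E$ with $p_E=p$ is semistable if and only if every
subsheaf $G\subset E$ satisfies
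\begin{equation}\label{theta}
 p_G(t)\leq\rho(G)\,\theta(t) \qquad\text{for } t\gg0 .
\end{equation}
Indeed, for $\rho(G)=0$ the inequality says $G=0$, which is purity. For
$\rho(G)>0$, note that $p_G-\rho(G)p$ has degree at most $d-1$, and that
$t^{d-3/2}$ grows more slowly than $t^{d-1}$ but faster than $t^{d-2}$. If
\eqref{theta} fails for $G$, then the opposite strict inequality holds for all
$t\gg0$.

For a subspace $U\subset H^0(E(l))$, we denote by $S_{m-l}U$ the image of
$S_{m-l}\otimes U$ in $H^0(E(m))$.

\begin{proposition}\label{growth}
There are integers $m>l>0$ and $\lambda\geq2$ such that for all $E\in\kr$:
\begin{enumerate}
\item[(a)] If $E$ is semistable, then $\dim S_{m-l}U>\lambda\dim U$ for all
      $0\neq U\subset H^0(E(l))$.
\item[(b)] Otherwise, $\dim S_{m-l}U<\lambda\dim U$ for some
      $U\subset H^0(E(l))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Step 1: Destabilizing subsheaves.
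For each $E\in\kr$ which is not semistable, choose a subsheaf $G_E$ violating
\eqref{theta}. Enlarge it by the maximal subsheaf of dimension $<d$ of
$E/G_E$. This keeps $\rho(G_E)$ and does not decrease $p_{G_E}$. Since
$\theta\geq p$, the quotient $Q=E/G_E$ satisfies $p_Q(t)<\rho(Q)p(t)$ for
$t\gg0$. In particular it is nonzero, hence pure of dimension $d$. By (B2)
these quotients form a bounded set, and by (B1) so do the $G_E$. Therefore the
$G_E$ have finitely many Hilbert polynomials, and for $l\gg0$ all of them are
$l$-regular with
\begin{equation}\label{unstable}
 p_{G_E}(l)>\rho(G_E)\,\theta(l).
\end{equation}

Step 2: The choice of $l$.
Let $G$ be any subsheaf of a semistable $E\in\kr$. By (R), the module
$\bigoplus_{t\geq0}H^0(E(t))/H^0(G(t))$ is a quotient of $S^{p(0)}$, with
Hilbert function $p(t)-h^0(G(t))$. By \eqref{theta}, this function is at least
$p(t)-\rho(G)\theta(t)$ for $t\gg0$. There are only finitely many functions
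$p-\rho(G)\theta$. So Lemma \ref{hilbert} shows that for $l\gg0$,
independently of $E$ and $G$,
\begin{equation}\label{sections}
 h^0(G(l))\leq\rho(G)\,\theta(l).
\end{equation}
Fix $l>0$ large enough for both steps and such that $\theta(l)>0$. As
\eqref{unstable} is a finite set of strict inequalities, we can pick a real
number $\eta>\theta(l)$ with $p_{G_E}(l)>\rho(G_E)\eta$ for all $G_E$.

Step 3: The choice of $m$ and $\lambda$.
Put $\lambda(m):=\lceil p(m)/\eta\rceil$. Then $\lambda(m)\to\infty$, and every
sheaf $G$ of dimension at most $d$ satisfies
\begin{equation}\label{limit}
 \lim_{m\to\infty}p_G(m)/\lambda(m)=\rho(G)\,\eta .
\end{equation}
If $E$ is not semistable, take $U=H^0(G_E(l))$. We have
$\dim U=p_{G_E}(l)>\rho(G_E)\eta$, so \eqref{limit} gives
\[ \dim S_{m-l}U\leq p_{G_E}(m)<\lambda(m)\dim U \qquad\text{for } m\gg0 . \]
The bound on $m$ is uniform because there are finitely many $p_{G_E}$.

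If $E$ is semistable and $U\neq0$, let $G\subset E$ be the image of
$U\otimes\ko(-l)$. Then $\rho(G)>0$ by purity, and $\dim U<\rho(G)\eta$ by
\eqref{sections}. The graded module $\bigoplus_{t\geq0}S_tU$ has associated
sheaf $G(l)$, so \eqref{limit} gives
\[ \dim S_{m-l}U=p_G(m)>\lambda(m)\dim U \qquad\text{for } m\gg0 . \]
This module is a quotient of $S^a$ with $a=\dim U\leq p(l)$. Apply Lemma
\ref{hilbert} to each $a=1,\dots,p(l)$, with $f(t)=a\lambda(l+t)+1$. It shows
that $\dim S_{m-l}U>\lambda(m)\dim U$ from some $m$ on which depends neither on
$E$ nor on $U$. Hence any sufficiently large $m$ will do, with
$\lambda=\lambda(m)$.
\end{proof}


\subsection{P-stability equals semistability}

\begin{theorem}\label{bundle}
For $d\geq1$, there is an exact sequence of vector bundles on $\IP^n$
\[ 0\to\ko(-m)^{s}\to\ko(-l)^{\lambda s}\to F\to0 \]
such that a sheaf $E\in\kr$ is semistable if and only if $\Hom(F,E)=0$. In that
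case $\hom^1(F,E)=s(p(m)-\lambda p(l))$, and $\hom^i(F,E)=0$ for $i\neq1$.
\end{theorem}

\begin{proof}
Take $l$, $m$, $\lambda$ from Proposition \ref{growth}. Take $s\geq n$ and a
general $\varphi$ from Lemma \ref{matrix}, for $T=S_{m-l}$, $V=k^{p(l)}$ and
$W=k^{p(m)}$. Among the $s\times\lambda s$ matrices over $k$, those of rank
$<s$ have codimension $\lambda s-s+1>n$. Hence a general $\varphi$ has rank $s$
at every point of $\IP^n$, and its transpose defines the sequence.

For $E\in\kr$, choose isomorphisms $H^0(E(l))\cong V$ and $H^0(E(m))\cong W$,
and let $b$ be the multiplication map. As $E(l)$ and $E(m)$ have no higher
cohomology, we obtain $\hom^i(F,E)=0$ for $i\neq0,1$ and an exact sequence
\[ 0\to\Hom(F,E)\to V^{\lambda s}\xrightarrow{\ \varphi_b\ }W^s
    \to\Ext^1(F,E)\to0 . \]
By Proposition \ref{growth} and Lemma \ref{matrix}, the map $\varphi_b$ is
injective precisely when $E$ is semistable.
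\end{proof}

\begin{proof}[Proof of the Comparison Theorem]
We put $C_0=0$ and use no positive indices, so (ii) and (iii) are the same
condition. If there is no semistable sheaf with Hilbert polynomial $p$, take
$C_{-1}=0$ and $N^0_{-1}=1$. From now on assume that there is one.

Let $\iota:X\to\IP^n$ be the embedding given by $\ko_X(1)$. An object $E$ is a
semistable sheaf with Hilbert polynomial $p$ if and only if $\iota_*E$ is, and
$\hom^i(\iota^*C,E)=\hom^i(C,\iota_*E)$ for vector bundles $C$ on $\IP^n$. So
we may assume $X=\IP^n$. Twisting $E$ and the $C_j$ by a common $\ko(c)$
preserves both (i) and (iii), with $p(t)$ replaced by $p(t+c)$. By (B3) we may
therefore assume that all semistable sheaves with Hilbert polynomial $p$ are
$(-n)$-regular.

As objects of negative index we take
\[ \ko,\ \ko(1),\ \dots,\ \ko(n),\quad \ko(-w),\quad F, \]
omitting $F$ if $p$ is constant. The numbers $N^i_j$ are those given in
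\eqref{linebundles} and in Theorem \ref{bundle}. Every semistable sheaf with
Hilbert polynomial $p$ has these values, by (R) and Theorem \ref{bundle}. In
particular they are nonnegative. Conversely, an object with these values is a
sheaf in $\kr$ by Proposition \ref{sheaf}. It is semistable by Theorem
\ref{bundle}, or trivially so if $p$ is constant.
\end{proof}


\section{Orthogonal objects}

The proof is complete at this point, and it needed no nonzero convolution $K$.
For Gieseker semistability, however, the two lemmas also produce the
orthogonal objects which \cite{HP} takes from \cite[Theorem 7.2]{ACK}.
We include the argument as a complement, and make no corresponding claim for
$\mu$-semistability. As above, let $X=\IP^n$ and $d\geq1$, and assume that all
Gieseker semistable sheaves with Hilbert polynomial $p$ lie in $\kr$.

\begin{proposition}[\'Alvarez-C\'onsul, King]
There are $m>l>0$ and $s>0$ such that $E\in\kr$ is Gieseker semistable if and
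only if $\Hom^*(\Cone(\varphi),E)=0$ for some morphism
$\varphi:\ko(-m)^{sp(l)}\to\ko(-l)^{sp(m)}$.
\end{proposition}

\begin{proof}
The vanishing means that
$\varphi_E:H^0(E(l))^{sp(m)}\to H^0(E(m))^{sp(l)}$ is injective, as both spaces
have the same dimension. We follow the proof of Proposition \ref{growth} with
$\theta=p$. If $E$ is not semistable, \eqref{unstable} gives
$p(l)p_{G_E}(m)<p(m)p_{G_E}(l)$ for $m\gg0$, uniformly in $E$. Then
$\varphi_{G_E}$ has a kernel for every $\varphi$, and so has $\varphi_E$.

If $E$ is semistable, it is enough to show that $\varphi_{E'}$ is injective for
general $\varphi$, for each Jordan--H\"older factor $E'$ of $E$. Such an $E'$ is
stable with $p_{E'}=\rho(E')p$. It is $0$-regular, because the direct sum of
the factors is semistable with Hilbert polynomial $p$. Step 2, with strict
inequalities, gives a uniform $l$ such that $h^0(G(l))<\rho(G)p(l)$ for all
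$0\neq G\subsetneq E'$. Let $V=H^0(E'(l))$ and $0\neq U\subsetneq V$. The
subsheaf $G$ generated by $U$ then satisfies $\dim U<\rho(G)p(l)$, also if
$G=E'$. As in Step 3, Lemma \ref{hilbert} gives a uniform $m$ with
$p(l)\dim S_{m-l}U>p(m)\dim U$.

Take $s>p(l)^2$ and count as in Lemma \ref{matrix}. The tuples $v\in V^{sp(m)}$
spanning a subspace of dimension $0<u<\dim V$ depend on at most
$p(l)^2+sp(m)u$ parameters, and $\varphi_{E'}(v)=0$ imposes at least
$s(p(m)u+1)$ conditions on $\varphi$. For the tuples spanning $V$, the numbers
of parameters and of conditions are both $s\rho(E')p(l)p(m)$, but one parameter
is lost by rescaling $v$. So a general $\varphi$ annihilates no $v\neq0$.
\end{proof}

\begin{remark}
Lemma \ref{hilbert} is proved by contradiction, so our argument gives no
explicit values for $l$ and $m$.
\end{remark}


\end{document}
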